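\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\BB}{\mathbf{B}}

\begin{document}
\noindent
{\Large\bf A short proof of well-posedness, strong Feller and ergodic properties for It\^o-SDEs with locally integrable drifts and Sobolev diffusion coefficients}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.}
We give a short proof of the main theorem of Lee and Trutnau on non-degenerate time-homogeneous SDEs in $\R^d$ with dispersion coefficient in $H^{1,p}_{loc}$ and drift in $L^p_{loc}$, $p>d$. It covers strong existence, pathwise uniqueness, the strong Feller properties on $L^1(m)+L^\infty$ and $L^q(m)+L^\infty$, irreducibility, moment inequalities, and the criteria for non-explosion, recurrence and ergodicity. Here $m$ is an infinitesimally invariant measure and $q=dp/(d+p)$. The proof rests on the Dirichlet problem on a ball and on one interior estimate, both derived from classical $L^p$-theory without drift. It needs no generalized Dirichlet forms, no parabolic Harnack inequality, and no earlier uniqueness theorem or Krylov estimate for singular SDEs. It also gives the transition function the H\"older exponent $1-d/p$ on every compact set.}

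\section{Introduction}
This note concerns the It\^o equation
\begin{equation}\label{sde}
X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^t\G(X_s)\,ds,\qquad 0\le t<\zeta,
\end{equation}
in $\R^d$, $d\ge2$, with a $d$-dimensional Brownian motion $W$ and explosion time $\zeta$. Our standing hypothesis is the following.
\begin{itemize}
\item[{\bf (H)}] For some $p\in(d,\infty)$, the entries of the $d\times d$ matrix $\sigma$ are in $H^{1,p}_{loc}(\R^d)$, the matrix $A=(a_{ij})=\sigma\sigma^T$ is locally uniformly strictly elliptic, and the Borel vector field $\G=(g_1,\dots,g_d)$ is in $L^p_{loc}(\R^d,\R^d)$.
\end{itemize}
Strong solutions for bounded measurable drifts were found by Zvonkin \cite{Zv} and Veretennikov \cite{Ver}. Drifts in $L^p_{loc}$ were treated in \cite{KR} for additive noise and in \cite{Zh} for Sobolev $\sigma$. The classical strong Feller property and irreducibility were obtained in \cite{XZ16,XZ20} under further global conditions.

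Lee and Trutnau \cite[Theorem 5.1]{LT} gave a full description of the solution under (H). It exists for all times if, for some $M>0$ and a.e.\ $x$ outside a ball,
\begin{equation}\label{growth}
-\frac{\langle A(x)x,x\rangle}{1+|x|^2}+\frac12\operatorname{trace}A(x)+\langle\G(x),x\rangle\le M(1+|x|^2)\big(1+\ln(1+|x|^2)\big).
\end{equation}
Its transition function and resolvent regularize even unbounded functions. It is irreducible, and the usual tests for moment bounds, recurrence and ergodicity apply to it.

Their proof starts from the $L^1$-semigroup of \cite{St}. This is regularized by elliptic estimates for measures and by the H\"older and Harnack estimates of \cite{ArSe}. Generalized Dirichlet forms and capacities yield a Hunt process for quasi-every starting point. The process is then extended to all starting points and identified as a weak solution. Pathwise uniqueness is imported from \cite{Zh}, recurrence theory from \cite{GiTr}, and ergodicity from Doob's theorem. The monograph \cite{LST} follows the same route (see also the recent survey \cite{Lee}), and we know of no other proof of the whole theorem.

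Parts of it have other proofs. The short proof of pathwise uniqueness in \cite{FF} is for additive noise. Its extension \cite{Lu} to variable $\sigma$ requires $p>2d$ and quotes the Krylov estimate of \cite{Zh}. Krylov \cite{Kr1,Kr2} obtains the classical strong Feller property and strong solutions even for $p=d$, under global bounds and by considerably harder methods.

We construct the process first and read off the rest from it. There are three main steps.
\begin{itemize}
\item On a ball, the drift is a compact perturbation of the second order part of the generator, both on $H^{2,p}$ and on $H^{2,q}$. So the Dirichlet problem is solvable. The exponent $q=dp/(d+p)$ is simply the one for which $H^{2,q}\subset H^{1,p}$.
\item It\^o's formula turns this into an occupation formula valid for \emph{every} solution (Lemma \ref{occ}). Existence, pathwise uniqueness, the strong Markov property and full support each follow in a few lines.
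\item Multiplying a solution of the backward equation by the $2p$-th power of a cut-off function bounds its H\"older norm by its $L^1$-norm, without iteration (Lemma \ref{interior}). This gives both strong Feller properties.
\end{itemize}
The results on long time behavior are then proved directly as well. Apart from classical facts, we quote only the existence of the measure $m$ from \cite{BKRS}, where it is proved with an elliptic Harnack inequality. That result is needed to state the theorem and is quoted in \cite{LT} too.

Most of the individual devices are known, and our contribution is their arrangement. Inequality \eqref{convex} and the exhaustion by balls are as in \cite{St}. For H\"older coefficients, exhaustion and interior estimates are the method of \cite{MPW}. Occupation estimates are derived from $L^p$-theory in \cite{SV,Zh}. Our uniqueness proof uses Zvonkin's transformation, applied only to the singular part of the drift as in \cite{XZ20,Ga}, with a maximal function bound as in \cite{Zh} and an exponential weight as in \cite{KR,FF}. The Markov property is obtained as in \cite[Theorem 4.4.1]{EK}. Absorption by powers of a cut-off function and steering by a change of measure are standard; for the latter compare \cite{XZ16}. Section \ref{long} adapts classical arguments from \cite{SV,Ge,Pi}, the test function method of \cite{GiTr}, and the finiteness argument of \cite[Section 2.3]{BKRS}.

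Section \ref{not} lists what we quote. Section \ref{local} constructs the solution and proves the strong Feller properties. Section \ref{long} treats long time behavior, and Section \ref{main} assembles the main theorem.

\section{Notations and quoted results}\label{not}
We write $|\cdot|$ for the Euclidean norm, $B$ for an open ball, and $B_n$ for the ball of radius $n$ about $0$. The constant $C$ may change from line to line but does not depend on the function being estimated. Continuous versions are used whenever they exist. Put
\[
q:=\frac{dp}{d+p}\in\Big(1,\frac p2\Big),\quad \beta:=1-\frac dp,\quad L^A:=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j,\quad L:=L^A+\langle\G,\nabla\rangle .
\]
Since $1/q=1/p+1/d$, we have $H^{2,q}(B)\subset H^{1,p}(B)\subset C^{0,\beta}(\overline B)$, and the embeddings
\begin{equation}\label{compact}
H^{2,q}(B)\subset H^{1,d}(B),\qquad H^{2,p}(B)\subset C^1(\overline B)
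\end{equation}
are compact. The space $H^{1,p}(B)$ is an algebra, and $H^{1,p}_0(B)$ consists of its elements that vanish on $\partial B$. For $r\in\{q,p\}$ let $D_r(B):=\{u\in H^{2,r}(B):u=0\text{ on }\partial B\}$.

For open $Q\subset\R^d\times\R$, the space $W^{2,1}_p(Q)$ consists of all $u$ with $u,\nabla u,\nabla^2u,\partial_tu\in L^p(Q)$. We denote by $C^{\beta;\beta/2}$ the space of $\beta$-H\"older functions for the metric $|x-y|+|t-s|^{1/2}$, with the supremum included in the norm.

Besides basic functional analysis and stochastic calculus (the Fredholm alternative and the theorems of Hille--Yosida, It\^o and Girsanov), we use the following. Note that $A$ is locally H\"older continuous.
\begin{itemize}
\item[(F1)] \cite[Theorems 9.15 and 6.14]{GT} For $r\in\{q,p\}$, the map $L^A:D_r(B)\to L^r(B)$ is an isomorphism. The preimage of a function in $C_0^\infty(B)$ lies in $C^2(\overline B)$.
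\item[(F2)] \cite[IV, Theorem 9.1 and II, Lemma 3.3]{LSU} If $Q$ is bounded and $w\in W^{2,1}_p(Q)$ has compact support in $Q$, then
\[
\|w\|_{W^{2,1}_p(Q)}\le C\|(\partial_t-L^A)w\|_{L^p(Q)},\qquad \|w\|_{C^{\beta;\beta/2}(\overline Q)}\le C\|w\|_{W^{2,1}_p(Q)} .
\]
The embedding applies because $p>2$ gives $\beta<2-(d+2)/p$.
\item[(F3)] \cite[Theorem 1]{Haj} For $f\in H^{1,p}(B)$ there is a Borel function $h:B\to[0,\infty]$ in $L^p(B)$ with $|f(x)-f(y)|\le|x-y|(h(x)+h(y))$ for all $x\ne y$ in $B$.
\item[(F4)] An SDE with bounded continuous coefficients has a weak solution (Skorokhod). For an SDE whose coefficients are non-anticipating Borel functionals of the path, weak existence and pathwise uniqueness imply strong existence and uniqueness in law (Yamada--Watanabe). See \cite[IV, Sections 1 and 2]{IW}.
\item[(F5)] \cite[Theorem 2.3]{Kaz} Let $N$ be a continuous local martingale with $N_0=0$. If $\E[\langle N\rangle_\infty-\langle N\rangle_T\,|\,\F_T]\le C$ for all stopping times $T$, then $\exp(N-\frac12\langle N\rangle)$ is a uniformly integrable martingale.
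\item[(F6)] \cite[Theorem 2.4.1]{BKRS} There is a continuous, strictly positive $\rho\in H^{1,p}_{loc}(\R^d)$ such that $m:=\rho\,dx$ satisfies $\int Lf\,dm=0$ for all $f\in C_0^\infty(\R^d)$.
\end{itemize}
We fix any $\rho$ as in (F6) and abbreviate $L^s(m):=L^s(\R^d,m)$. On bounded sets, $m$ and $dx$ are comparable. Define $\BB=(b_1,\dots,b_d)\in L^p_{loc}(\R^d,\R^d)$ by
\[
b_i:=g_i-\frac1{2\rho}\sum_j\partial_j(\rho a_{ij}).
\]

\section{Strong solutions via Dirichlet problems on balls and an interior estimate}\label{local}
For $u\in H^{2,q}(B)$ and $v\in H^{1,p}_0(B)$, integration by parts gives
\begin{equation}\label{green}
-\int_Bv\,Lu\,dm=\frac12\int_B\langle A\nabla u,\nabla v\rangle\,dm-\int_Bv\,\langle\BB,\nabla u\rangle\,dm .
\end{equation}
Take $u\in C_0^\infty(B)$ and $v=1$ on its support. Then (F6) and density show that
\begin{equation}\label{divfree}
\int_B\langle\BB,\nabla f\rangle\,dm=0\qquad\text{for all }f\in H_0^{1,p}(B).
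\end{equation}
Now let $u\in H^{2,q}(B)$, and let $\phi\in C^2(\R)$ be convex with $\phi(u)=\phi'(u)=0$ on $\partial B$. Choosing $v=\phi'(u)$ and $f=\phi(u)$, we find
\begin{equation}\label{convex}
-\int_B\phi'(u)\,Lu\,dm=\frac12\int_B\phi''(u)\langle A\nabla u,\nabla u\rangle\,dm\ge0 .
\end{equation}

\begin{lem}\label{dirichlet}
\begin{itemize}
\item[(i)] For $\alpha\ge0$ and $r\in\{q,p\}$, the map $\alpha-L:D_r(B)\to L^r(B)$ is an isomorphism. We denote its inverse by $R^B_\alpha$.
\item[(ii)] $(L,D_p(B))$ generates a $C_0$-semigroup of contractions $(S^B_t)_{t\ge0}$ on $L^p(B,m)$. For $f\in C_0^\infty(B)$, the map $t\mapsto S_t^Bf$ is bounded and continuous in $D_p(B)$, it is $C^1$ in $L^p(B)$, and $\|S^B_tf\|_{L^1(B,m)}\le\|f\|_{L^1(B,m)}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) With all norms taken on $B$, we have
\[
\|\langle\G,\nabla u\rangle\|_{L^q}\le\|\G\|_{L^p}\|\nabla u\|_{L^d},\qquad \|\langle\G,\nabla u\rangle\|_{L^p}\le\|\G\|_{L^p}\|\nabla u\|_{L^\infty}.
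\]
By \eqref{compact}, $\alpha-L$ is a compact perturbation of the isomorphism $-L^A$, so it suffices to prove injectivity. If $Lu=\alpha u$, then \eqref{convex} with $\phi(s)=s^2$ gives $\nabla u=0$, hence $u=0$.

(ii) For $u\in D_p(B)$, \eqref{convex} with $\phi(s)=|s|^p$ and H\"older's inequality give $\alpha\|u\|_{L^p(B,m)}\le\|(\alpha-L)u\|_{L^p(B,m)}$. So the Hille--Yosida theorem applies. By (i), the graph norm is equivalent to the $H^{2,p}$-norm, which gives the stated regularity of $S_t^Bf$. Finally, \eqref{convex} shows that $\int_B\phi(S_t^Bf)\,dm$ is non-increasing in $t$ for $\phi(s)=\sqrt{s^2+\varepsilon^2}-\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

Filtrations satisfy the usual conditions. A \emph{solution in $B$} starting at $x\in B$ is a continuous adapted process $X$ such that, with $\tau:=\inf\{t\ge0:X_t\notin B\}$,
\begin{equation}\label{stopped}
X_t=x+\int_0^{t\wedge\tau}\sigma(X_s)\,dW_s+\int_0^{t\wedge\tau}\G(X_s)\,ds,\qquad t\ge0 .
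\end{equation}
The last integral is only required to converge absolutely a.s.

\begin{lem}\label{occ}
Let $X$ be any solution in $B$. Then $\E[\tau]<\infty$, and for $u\in H^{2,p}(B)$,
\begin{equation}\label{ito}
u(X_t)=u(x)+\int_0^{t\wedge\tau}Lu(X_s)\,ds+\int_0^{t\wedge\tau}\langle(\sigma^T\nabla u)(X_s),dW_s\rangle .
\end{equation}
For every Borel function $g\in L^q(B)$, every $\alpha\ge0$ and every stopping time $T$,
\begin{equation}\label{occupation}
\E\Big[\int_T^\tau e^{-\alpha(s-T)}g(X_s)\,ds\,\Big|\,\F_T\Big]=R_\alpha^Bg(X_T)\quad\text{on }\{T<\tau\}.
\end{equation}
The right-hand side is bounded by $C\|g\|_{L^q(B)}$. In particular, before $\tau$ the process a.s.\ spends no time in a given Lebesgue null set.
\end{lem}
\begin{proof}
Let $T_k:=k\wedge\tau\wedge\inf\{t:\int_0^{t\wedge\tau}|\G(X_s)|\,ds\ge k\}$, and define a finite measure on $B$ by $\mu_k(f):=\E\int_0^{T_k}f(X_s)\,ds$. Given $f\in C_0^\infty(B)$, use (F1) to solve $L^Av=f$ in $D_p(B)\cap C^2(\overline B)$. The ordinary It\^o formula yields
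\[
|\mu_k(f)|\le2\|v\|_\infty+k\|\nabla v\|_\infty\le C_k\|f\|_{L^p(B)} .
\]
Hence $\mu_k$ has a density in $L^{p/(p-1)}(B)$.

Given $u\in H^{2,p}(B)$, choose $u_j\in C^2(\overline B)$ converging to $u$ in $H^{2,p}(B)$. Then $u_j\to u$ in $C^1(\overline B)$, and $Lu_j\to Lu$ in $L^p(B)$ and so in $L^1(\mu_k)$. Thus It\^o's formula passes to the limit up to time $T_k$. Since a.s.\ $t\wedge T_k=t\wedge\tau$ for large $k$, \eqref{ito} follows.

Let $g\in L^p(B)$ and $u=R^B_\alpha g$. By \eqref{ito},
\[
N_t:=e^{-\alpha(t\wedge\tau)}u(X_t)+\int_0^{t\wedge\tau}e^{-\alpha s}g(X_s)\,ds
\]
is a martingale with $\langle N\rangle_t\le\|\sigma^T\nabla u\|_\infty^2(t\wedge\tau)$. The case $g=1$, $\alpha=0$ gives $\E[\tau]\le2\|R_0^B1\|_\infty$. So $N$ is bounded in $L^2$ in every case. As $u(X_\tau)=0$, optional stopping gives \eqref{occupation}. For $0\le g\in L^q(B)$, apply this to $g\wedge j$ and let $j\to\infty$, using that $R^B_\alpha:L^q(B)\to C(\overline B)$ is bounded. Signed $g$ follow by linearity.
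\end{proof}

Since $p/2>q$, formula \eqref{occupation} applies to squares of $L^p$-functions. The next two proofs depend on this.

\begin{lem}\label{girsanov}
Let $X$ be a solution in $B$. Let $H$ be a progressively measurable process with $|H_s|\le h(X_s)$ for $s<\tau$, where $h\in L^p(B)$. Then there are a probability measure $\widetilde\P$ equivalent to $\P$ and a $\widetilde\P$-Brownian motion $\widetilde W$ such that
\[
X_t=x+\int_0^{t\wedge\tau}\sigma(X_s)\,d\widetilde W_s+\int_0^{t\wedge\tau}H_s\,ds .
\]
\end{lem}
\begin{proof}
Put $\theta_s:=1_{\{s<\tau\}}\sigma^{-1}(X_s)(H_s-\G(X_s))$. Then $|\theta_s|^2\le C(h^2+|\G|^2)(X_s)$ for $s<\tau$. By \eqref{occupation}, (F5) applies to $N=\int\langle\theta,dW\rangle$. Use Girsanov's theorem with $d\widetilde\P=\exp(N_\infty-\frac12\langle N\rangle_\infty)\,d\P$ and $\widetilde W=W-\int\theta\,ds$.
\end{proof}

Let $\Delta$ be the point at infinity of $\R^d$ and $\tau_n$ the exit time from $B_n$. A solution of \eqref{sde} is a process $X$ such that $X_{\cdot\wedge\tau_n}$ is a solution in $B_n$ for all $n>|x|$, and $X_t=\Delta$ for $t\ge\zeta:=\lim_n\tau_n$.

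\begin{theo}\label{wellposed}
For every $x\in\R^d$, equation \eqref{sde} has a strong solution up to $\zeta$. It is pathwise unique and unique in law.
\end{theo}
\begin{proof}
Fix a ball $B$ containing $x$.

\emph{Weak existence in $B$.} Cut off $\sigma$ outside $\overline B$. Then (F4) provides a solution in $B$ of the equation with zero drift. The preceding lemmas apply to that equation, since it also satisfies (H). Lemma \ref{girsanov} with $H_s=\G(X_s)$ turns this process into a weak solution of \eqref{stopped}.

\emph{Pathwise uniqueness in $B$.} Choose $\mathbf F\in C_0^\infty(B,\R^d)$ so close to $\G$ in $L^p(B)$ that $u:=R_0^B(\G-\mathbf F)$, defined componentwise, has Lipschitz constant at most $\frac12$. This is possible because $R_0^B:L^p(B)\to C^1(\overline B)$ is bounded. The map $\Phi(y):=y+u(y)$, with Jacobian matrix $D\Phi$, satisfies
\[
|\Phi(y)-\Phi(z)|\ge\tfrac12|y-z|,\qquad L\Phi=\mathbf F,\qquad \Sigma:=(D\Phi)\sigma\in H^{1,p}(B).
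\]
Let $X,Y$ be solutions in $B$ with the same $x$ and $W$. Let $T$ be the smaller of their exit times and $Z_t:=\Phi(X_{t\wedge T})-\Phi(Y_{t\wedge T})$. By \eqref{ito}, up to time $T$,
\[
dZ=(\mathbf F(X)-\mathbf F(Y))\,dt+(\Sigma(X)-\Sigma(Y))\,dW .
\]
Take $h$ from (F3) for $\Sigma$. Then the drift of $|Z|^2$ is at most $|Z|^2\,dV$, where
\[
V_t:=C\int_0^{t\wedge T}\big(1+h^2(X_s)+h^2(Y_s)\big)\,ds .
\]
By \eqref{occupation}, $V$ is finite. So $e^{-V}|Z|^2$ is a non-negative local supermartingale starting at $0$, and it vanishes. Hence $X=Y$ up to $T$, the two exit times agree, and $X=Y$.

\emph{Conclusion.} The coefficients of \eqref{stopped} are non-anticipating functionals of the path. By (F4), there is a strong solution $X^n$ in each $B_n$, $n>|x|$, driven by a given $W$, and its law is unique. By pathwise uniqueness, $X^{n+1}$ stopped on leaving $B_n$ equals $X^n$. These processes therefore fit together to form the unique solution of \eqref{sde}.
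\end{proof}

We write $\P_x$ and $\E_x$ when the solution starts at $x$. With the convention $f(\Delta)=0$, set
\[
P_tf(x):=\E_x[f(X_t)],\qquad R_\alpha f(x):=\E_x\int_0^\infty e^{-\alpha t}f(X_t)\,dt\quad(\alpha\ge0).
\]

\begin{prop}\label{markov}
$X$ is a strong Markov process with transition function $(P_t)_{t\ge0}$. For $f\in C_0^\infty(B_n)$ and $x\in B_n$,
\begin{equation}\label{killed}
S_t^{B_n}f(x)=\E_x[f(X_t);\,t<\tau_n].
\end{equation}
\end{prop}
\begin{proof}
Let $T$ be a stopping time and let $\Gamma\in\F_T$ with $\Gamma\subset\{T<\tau_n\}$. The functions
\[
t\mapsto\E_x[1_\Gamma f(X_{(T+t)\wedge\tau_n})]\qquad\text{and}\qquad t\mapsto\E_x[1_\Gamma S_t^{B_n}f(X_T)]
\]
are bounded and continuous. By \eqref{occupation} and Lemma \ref{dirichlet}(ii), both have the Laplace transform $\E_x[1_\Gamma R_\alpha^{B_n}f(X_T)]$, so they coincide.

For $T=0$ this is \eqref{killed}. Thus $S_t^{B_n}f\to P_tf$ boundedly and pointwise, and $P_tf(x)$ is Borel in $(x,t)$. For general $T$, letting $n\to\infty$ gives $\E_x[f(X_{T+t})\,|\,\F_T]=P_tf(X_T)$ on $\{T<\zeta\}$. A monotone class argument extends the last two facts to bounded Borel $f$.
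\end{proof}

\begin{lem}\label{interior}
Let $Q\subset\R^d\times\R$ be bounded and open, and let $K\subset Q$ be compact. Every $u\in W^{2,1}_p(Q)$ with $\partial_tu=Lu$ satisfies
\[
\|u\|_{C^{\beta;\beta/2}(K)}\le C\|u\|_{L^1(Q)} .
\]
\end{lem}
\begin{proof}
Fix $\eta\in C_0^\infty(Q)$ with $0\le\eta\le1$ and $\eta=1$ on $K$. Write $\|\cdot\|_p$ for the norm of $L^p(Q)$. Put $k:=2p$, $w:=\eta^ku$, and consider the finite quantities
\[
J_0:=\|\eta^{k-2}u\|_p,\qquad J_1:=\|\eta^{k-1}\nabla u\|_p,\qquad J_2:=\|w\|_{W^{2,1}_p(Q)} .
\]

\emph{Step 1: $J_2\le C(J_0+J_1)$.} The second compact embedding in \eqref{compact}, used at each fixed time, gives $\|\langle\G,\nabla w\rangle\|_p\le\varepsilon J_2+C_\varepsilon\|w\|_p$ for every $\varepsilon>0$. So (F2) yields $J_2\le C(\|(\partial_t-L)w\|_p+J_0)$. Moreover,
\begin{align*}
|(\partial_t-L)w|&=|u\,(\partial_t-L)\eta^k-\langle A\nabla\eta^k,\nabla u\rangle|\\
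&\le C\big(\eta^{k-2}|u|+\eta^{k-1}|\nabla u|+|\G|\,\eta^{k-1}|u|\big).
\end{align*}
By Morrey's inequality at each fixed time, the last term has norm at most $C\|\nabla(\eta^{k-1}u)\|_p\le C(J_0+J_1)$.

\emph{Step 2: $J_1\le CJ_0$.} Integration by parts in $x_i$ gives
\begin{align*}
\int_Q\eta^{(k-1)p}|\partial_iu|^p&=-\int_Qu\,\partial_i\big(\eta^{(k-1)p}|\partial_iu|^{p-2}\partial_iu\big)\\
&\le C\int_Q\eta^{k-2}|u|\,\big(\eta^{k-1}|\nabla u|\big)^{p-2}\big(\eta^k|\nabla^2u|+\eta^{k-1}|\nabla u|\big).
\end{align*}
By the product rule and Step 1, $\|\eta^k\nabla^2u\|_p\le C(J_0+J_1)$. H\"older's inequality now gives $J_1^p\le CJ_0J_1^{p-2}(J_0+J_1)$, and hence $J_1\le CJ_0$.

\emph{Step 3.} We have shown that $J_2\le CJ_0$. Our choice of $k$ means that $(k-2)p=k(p-1)$. Since $\|w\|_\infty\le CJ_2$ by (F2),
\[
J_2^p\le CJ_0^p=C\int_Q|w|^{p-1}|u|\le CJ_2^{p-1}\|u\|_{L^1(Q)} .
\]
Thus $J_2\le C\|u\|_{L^1(Q)}$. As $u=w$ on $K$, (F2) finishes the proof.
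\end{proof}

\begin{theo}\label{feller}
Let $t,\alpha>0$.
\begin{itemize}
\item[(i)] $\int P_tf\,dm\le\int f\,dm$ for Borel $f\ge0$. For every $x$, the measures $P_t(x,\cdot)$ and $R_\alpha(x,\cdot)$ have densities with respect to $m$. The operators $P_t$ and $\alpha R_\alpha$ are contractions on $L^s(m)$, $s\in[1,\infty]$.
\item[(ii)] Let $Q\subset\R^d\times(0,\infty)$ be bounded and open, and let $K\subset Q$ be compact. For all $f\in L^1(m)+L^\infty(m)$,
\begin{equation}\label{holder}
\|P_\cdot f\|_{C^{\beta;\beta/2}(K)}\le C\|P_\cdot f\|_{L^1(Q,\,m\otimes dt)}<\infty .
\end{equation}
\item[(iii)] For $r\in[q,\infty]$, $g\in L^r(m)$ and every ball $B$,
\[
\|R_\alpha g\|_{C^{0,\beta}(\overline B)}\le C\|g\|_{L^r(m)},\qquad \sup_{x\in\overline B}\E_x\int_0^t|g|(X_s)\,ds\le Ce^t\|g\|_{L^r(m)},
\]
with $C$ independent of $t$. Moreover, $R_\alpha g=\int_0^\infty e^{-\alpha s}P_sg\,ds$ everywhere.
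\end{itemize}
\end{theo}
\begin{proof}
(i), (ii) For $0\le f\in C_0^\infty(\R^d)$, the inequality in (i) follows from \eqref{killed} and Lemma \ref{dirichlet}(ii) by monotone convergence. It is an inequality between measures, so it holds for all Borel $f\ge0$.

For $f\in C_0^\infty(\R^d)$ and large $n$, Lemma \ref{interior} applies to $u(x,t)=S_t^{B_n}f(x)$, with a constant independent of $n$. Letting $n\to\infty$ gives \eqref{holder} for such $f$. In particular, $|P_tf(x)|\le C_{x,t}\|f\|_{L^1(m)}$, so $P_t(x,\cdot)$ has a bounded $m$-density. The rest of (i) follows from Jensen's inequality and Fubini's theorem.

If $f\in L^1(m)$, approximate it in $L^1(m)$ by $f_j\in C_0^\infty(\R^d)$. If $f\in L^\infty(m)$, approximate it boundedly a.e. In both cases $P_\cdot f_j\to P_\cdot f$ at every point of $Q$ and in $L^1(Q)$. So \eqref{holder} extends to $L^1(m)+L^\infty(m)$.

(iii) First let $g\ge0$ be bounded, and take balls with $\overline B\subset B'\subset B_n$. The function $h:=R_\alpha^{B_n}g-R_\alpha^{B'}g$ lies in $H^{2,p}(B')$ and solves $Lh=\alpha h$. By \eqref{occupation}, $0\le h\le R_\alpha g$. Lemma \ref{interior} for $e^{\alpha t}h(x)$ and Lemma \ref{dirichlet}(i) for $R^{B'}_\alpha g$ give
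\[
\|R^{B_n}_\alpha g\|_{C^{0,\beta}(\overline B)}\le C\big(\|R_\alpha g\|_{L^1(B')}+\|g\|_{L^q(B')}\big)\le C\|g\|_{L^r(m)},
\]
where the last step uses (i). Let $n\to\infty$, so that $R^{B_n}_\alpha g\uparrow R_\alpha g$. For general $g$, apply the result to $g^\pm\wedge j$ and let $j\to\infty$. Finally, $\E_x\int_0^t|g|(X_s)\,ds\le e^tR_1|g|(x)$, and the last assertion is Fubini's theorem.
\end{proof}

\begin{rem}\label{same}
The results of \cite{LT} are phrased in terms of the semigroup $(T_t)$ of \cite[Proposition 1.1 and Theorem 1.5]{St}. To compare statements, we check that $P_tf$ is an $m$-version of $T_tf$.

Let $L^{0,B}$ be the generator of the symmetric form $\frac12\int_B\langle A\nabla u,\nabla v\rangle\,dm$ on $H_0^{1,2}(B)$. Let $\overline L{}^B$ be the $L^1(B,m)$-closure of $L^{0,B}+\langle\BB,\nabla\rangle$, defined on the bounded elements of $D(L^{0,B})$. The resolvent of $(T_t)$ is by construction the limit of the resolvents of $\overline L{}^{B_n}$. By \eqref{green}, $\overline L{}^B$ extends $(L,D_p(B))$. So for $f\in C_0^\infty(\R^d)$ this limit is $\lim_nR_\alpha^{B_n}f=R_\alpha f$. Uniqueness of Laplace transforms gives $T_tf=P_tf$ a.e. This extends to $L^s(m)$ by density for $s<\infty$, and by monotone limits for $s=\infty$.

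The Hunt process of \cite{LT} has the continuous versions of the $T_tf$ as its transition function. It therefore has the same law as $X$.
\end{rem}

\section{Non-explosion, moment inequalities and behavior for large times}\label{long}
We call $X$ \emph{non-explosive} if $\P_x(\zeta=\infty)=1$ for all $x$. A \emph{Lyapunov function} is a non-negative $\psi\in C^2(\R^d)$ with $\min_{\partial B_n}\psi\to\infty$. For $r\ge0$ put
\[
\Theta_r(x):=\frac{r-2}2\,\frac{\langle A(x)x,x\rangle}{1+|x|^2}+\frac12\operatorname{trace}A(x)+\langle\G(x),x\rangle .
\]
The Lyapunov functions $\psi_0:=1+\ln(1+|x|^2)$ and $\psi_r:=(1+|x|^2)^{r/2}$, $r>0$, satisfy
\begin{equation}\label{explicit}
L\psi_0=\frac{2\,\Theta_0}{1+|x|^2},\qquad L\psi_r=\frac{r\,\Theta_r}{1+|x|^2}\,\psi_r .
\end{equation}

\subsection{Criteria for non-explosion and bounds for moments}
\begin{theo}\label{nonexp}
Let $M>0$. Each of the following hypotheses, assumed a.e.\ outside some ball $B_{N}$, implies that $X$ is non-explosive.
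\begin{itemize}
\item[(i)] $L\psi\le M\psi$ for a Lyapunov function $\psi$. This holds under \eqref{growth}, with $\psi=\psi_0$ and $2M$ in place of $M$.
\item[(ii)] $\Theta_r\le M(1+|x|^2)$ for some $r>0$. In this case $\sup_{x\in\overline B}\E_x|X_t|^r\le C_Be^{rMt}$ for every ball $B$ and all $t\ge0$.
\item[(iii)] $|\sigma|+|\G|\le M(1+|x|)$. In this case $\sup_{x\in\overline B}\E_x\sup_{s\le t}|X_s|^2<\infty$ for every ball $B$ and all $t\ge0$.
\end{itemize}
\end{theo}
\begin{proof}
(i) We have $(L-M)\psi\le h:=1_{B_N}|L\psi|$ a.e., and $h\in L^p(m)$. By Lemma \ref{occ}, for $n>|x|$,
\begin{equation}\label{lyap}
e^{-Mt}\,\E_x[\psi(X_{t\wedge\tau_n})]\le\E_x[e^{-M(t\wedge\tau_n)}\psi(X_{t\wedge\tau_n})]\le\psi(x)+R_Mh(x).
\end{equation}
The right-hand side is locally bounded by Theorem \ref{feller}(iii). The left-hand side is at least $e^{-Mt}\,\P_x(\tau_n\le t)\min_{\partial B_n}\psi$. Hence $\P_x(\zeta\le t)=0$.

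(ii) Use \eqref{lyap} with $\psi_r$ and $rM$, and then Fatou's lemma.

(iii) The hypothesis of (ii) holds with $r=2$ and another constant. By the inequalities of Doob and Cauchy--Schwarz,
\[
\E_x\sup_{s\le t}|X_s|^2\le3|x|^2+\E_x\int_0^t\big(12\operatorname{trace}A+3t|\G|^2\big)(X_s)\,ds .
\]
Now $\operatorname{trace}A+|\G|^2\le C\psi_2+1_{B_N}|\G|^2$ a.e., and $1_{B_N}|\G|^2\in L^{p/2}(m)$. Apply (ii) and Theorem \ref{feller}(iii).
\end{proof}

\begin{rem}\label{misprint}
The statement of \cite[Theorem 4.4(i)]{LT} has the rate $e^{Mt}$, while its proof gives the rate $e^{rMt}$ found above. The former is a misprint. For $\sigma=\mathrm{Id}$, $\G(x)=Mx$, $M\ge d/2$ and $r=2$, the hypothesis holds and $\E_x|X_t|^2\ge e^{2Mt}|x|^2$.
\end{rem}

\subsection{Irreducibility, recurrence and ergodicity}
\begin{theo}\label{irred}
\begin{itemize}
\item[(i)] $P_t(x,\cdot)$ is equivalent to $m$ for all $t>0$ and $x\in\R^d$. In particular, $(P_t)$ is strictly irreducible: if $P_t1_E=0$ a.e.\ outside a Borel set $E$, then $E$ or its complement is a null set.
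\item[(ii)] If $P_{t_0}1_E(x_0)=1$ for one pair $t_0>0$, $x_0\in\R^d$, then $P_t1_E\equiv1$ for all $t>0$. In particular, $X$ is then non-explosive.
\end{itemize}
\end{theo}
\begin{proof}
(i) We first show that $P_t(x,\cdot)$ has full support. Fix $y\in\R^d$ and $\varepsilon>0$. Let $\ell(s):=x+\frac st(y-x)$ for $s\le t$, and let $B$ contain the $\varepsilon$-neighborhood of this segment. Put $Z_s:=X_s-\ell(s)$. Apply Lemma \ref{girsanov} to $X$ stopped on leaving $B$, with $H_s=1_{\{s\le t\}}(\ell'(s)-\kappa Z_s)$ and $\kappa>0$. Under $\widetilde\P$ and up to time $t\wedge\tau$, the drift of $|Z|^4$ is at most
\[
-4\kappa|Z|^4+C|Z|^2\le C^2/\kappa,
\]
with $C$ independent of $\kappa$. So $\widetilde\E|Z_{t\wedge\tau}|^4<\varepsilon^4$ for large $\kappa$. The event $\{|Z_{t\wedge\tau}|<\varepsilon\}$ then has positive probability under $\widetilde\P$, and hence under $\P_x$. On it, $\tau>t$ and $|X_t-y|<\varepsilon$.

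Now let $P_t1_E(x)=0$. For $0<s<t$, the function $P_s1_E$ is continuous and $P_{t-s}P_s1_E(x)=0$, so $P_s1_E\equiv0$. By the semigroup property this holds for all $s>0$. Thus $0\le R_0^B1_E\le R_01_E=0$, and $1_E=-LR_0^B1_E=0$ a.e.\ on every ball $B$. So $m(E)=0$. The converse is in Theorem \ref{feller}(i).

(ii) By (i), the complement of $E$ is a null set, so $P_t1_E=P_t1$. With $s=t_0/2$ we have $P_sP_s1(x_0)=1$. By (i) and continuity, $P_s1\equiv1$. The semigroup property and monotonicity in $t$ give $P_t1\equiv1$ for all $t$.
\end{proof}

\subsubsection{Recurrence and transience when $m$ may be infinite}
\begin{theo}\label{dichotomy}
Exactly one of the following holds.
\begin{itemize}
\item[(T)] $\P_x(\lim_{t\to\infty}X_t=\Delta)=1$ for all $x$, and $R_01_B$ is bounded for every ball $B$.
\item[(R)] $\P_x(\int_0^\infty1_E(X_t)\,dt=\infty)=1$ for all $x$ and all Borel sets $E$ with $m(E)>0$.
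\end{itemize}
In case (R), $X$ is non-explosive, it visits every non-empty open set at arbitrarily large times, and $m$ is invariant for $(P_t)$.
\end{theo}
\begin{proof}
The two cases exclude each other. For a bounded Borel set $E$, let $F_t:=\int_t^\infty1_E(X_s)\,ds$ and $w(x):=\E_x[e^{-F_0}]$. We claim that $R_01_E$ is bounded unless $w\equiv0$.

The function $\widetilde w(x):=\E_x[e^{-F_1}]=1-P_1(1-w)(x)$ is continuous, and
\[
e^{-1}\widetilde w\le w\le\widetilde w,\qquad P_1w\le\widetilde w .
\]
If $\widetilde w$ has a zero, then $w=0$ a.e.\ by Theorem \ref{irred}(i). Then $\widetilde w\equiv0$ by continuity, and so $w\equiv0$. If $\widetilde w$ has no zero, then $w\ge c>0$ on $E$, and the Markov property gives
\[
c\,R_01_E(x)\le\E_x\int_0^\infty1_E(X_t)e^{-F_t}\,dt\le1 .
\]
Indeed, the inner integral equals $1-e^{-F_0}$ if $F_0<\infty$, and $0$ otherwise. This proves the claim.

Suppose that (R) fails. By the claim, $R_01_E$ is bounded for some bounded $E$ with $m(E)>0$. Let $K$ be compact. By Theorems \ref{feller} and \ref{irred}, $R_01_E\ge R_11_E\ge c_K>0$ on $K$. The strong Markov property at the first visit to $K$ after time $s$ gives
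\[
c_K\,\P_x(X_t\in K\text{ for some }t\ge s)\le\E_x[F_s]\longrightarrow0\qquad(s\to\infty).
\]
So $X_t\to\Delta$ a.s. The time spent in any ball $B$ is then finite, and the claim shows that $R_01_B$ is bounded. Thus (T) holds.

In case (R), only the invariance needs proof. By Theorem \ref{feller}(i), $\nu:=m-mP_s$ is a non-negative measure. For $f=1_{B_1}$ and $T>0$,
\[
\int_0^T\!\!\int P_tf\,d\nu\,dt=\int_0^s\!\!\int P_tf\,dm\,dt-\int_T^{T+s}\!\!\int P_tf\,dm\,dt\le s\,m(B_1).
\]
Hence $\int R_0f\,d\nu<\infty$. Since $R_0f\equiv\infty$, we get $\nu=0$.
\end{proof}

\begin{rem}\label{notions}
Under (T), a sum $g=\sum_nc_n1_{B_n}$ with small $c_n>0$ is strictly positive and $m$-integrable, and $R_0g$ is bounded. Under (R), each Borel $f\ge0$ has $R_0f\equiv0$ or $R_0f\equiv\infty$. These properties give transience and recurrence, respectively, as defined in \cite[Definition 1]{GiTr}, and those two notions exclude each other. So transience in that sense, (T), and a.s.\ convergence to $\Delta$ are equivalent. Likewise, recurrence in that sense, (R), and a.s.\ return to every non-empty open set at arbitrarily large times are equivalent.
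\end{rem}

For the volume growth criterion, put
\[
v_1(r):=\int_{B_r}\frac{\langle Ax,x\rangle}{|x|^2}\,dm,\qquad v_2(r):=\int_{B_r}|\langle\BB,x\rangle|\,dm,
\]
and let $v:=v_1+v_2$ and $a_n:=\int_1^nr/v(r)\,dr$.

\begin{theo}\label{reccrit}
Each of the following implies (R).
\begin{itemize}
\item[(i)] $L\psi\le0$ a.e.\ outside a ball $B_N$, for a Lyapunov function $\psi$. By \eqref{explicit}, it suffices that $\Theta_0\le0$ a.e.\ there.
\item[(ii)] $a_n\to\infty$ and $a_n^{-1}\ln(v_2(n)\vee1)\to0$.
\end{itemize}
\end{theo}
\begin{proof}
(i) By Theorem \ref{nonexp}, $X$ is non-explosive. Let $T$ be the entrance time of $\overline B_N$. By Lemma \ref{occ}, $\tau_n<\infty$ and, for $n>|x|$,
\[
\P_x(T=\infty)\min_{\partial B_n}\psi\le\E_x[\psi(X_{T\wedge\tau_n})]\le\psi(x).
\]
So $T<\infty$ a.s.\ from every starting point. By the Markov property, $X$ visits $\overline B_N$ after any given time, which rules out (T).

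(ii) On $\overline B_n$ define $\chi_n(x):=a_n^{-1}\int_{|x|\vee1}^nr/v(r)\,dr$. This is a Lipschitz function, equal to $1$ on $B_1$ and to $0$ on $\partial B_n$. It satisfies
\begin{align*}
\int_{B_n}\langle A\nabla\chi_n,\nabla\chi_n\rangle\,dm&\le\frac1{a_n^2}\int_1^n\frac{r^2}{v(r)^2}\,dv(r)\le\frac1{a_n^2}\Big(\frac1{v(1)}+2a_n\Big)\longrightarrow0,\\
\int_{B_n}|\langle\BB,\nabla\chi_n\rangle|\,dm&=\frac1{a_n}\int_1^n\frac{dv_2(r)}{v(r)}\le\frac1{a_n}\ln\Big(1+\frac{v_2(n)}{v_1(1)}\Big)\longrightarrow0 .
\end{align*}
Suppose that (T) holds. Then $u_n:=R_0^{B_n}1_{B_1}$ satisfies $0\le u_n\le c:=\sup R_01_{B_1}<\infty$. By \eqref{convex} with $\phi(s)=s^2$, we have $\int_{B_n}\langle A\nabla u_n,\nabla u_n\rangle\,dm\le2c\,m(B_1)$. Now \eqref{green}, together with \eqref{divfree} for $f=u_n\chi_n$, gives
\[
m(B_1)=\frac12\int_{B_n}\langle A\nabla u_n,\nabla\chi_n\rangle\,dm+\int_{B_n}u_n\langle\BB,\nabla\chi_n\rangle\,dm\longrightarrow0,
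\]
a contradiction.
\end{proof}

\subsubsection{Ergodicity when $m$ is finite}
\begin{theo}\label{ergodic}
Suppose that $m$ is a probability measure and that $X$ is non-explosive.
\begin{itemize}
\item[(i)] For every bounded Borel $f$, we have $P_tf\to\int f\,dm$ locally uniformly as $t\to\infty$. The measure $m$ is the only invariant probability measure, and it is strongly mixing.
\item[(ii)] If $m(E)>0$ and $t_n\to\infty$, then $\P_x(X_{t_n}\in E\text{ infinitely often})=1$ for all $x$. In particular, (R) holds.
\end{itemize}
\end{theo}
\begin{proof}
(i) We have $mP_t\le m$, and both measures have mass one. So $m$ is invariant. By \eqref{holder}, the functions $P_tf=P_1P_{t-1}f$, $t\ge1$, are locally equicontinuous. Let $g$ be a locally uniform limit along some sequence $t_j\to\infty$. Since $\|P_tf\|_{L^2(m)}$ is non-increasing, $\|P_1g\|_{L^2(m)}=\|g\|_{L^2(m)}$. By invariance, this says that
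\[
\int\big(P_1(g^2)-(P_1g)^2\big)\,dm=0 .
\]
So $g$ has variance zero under $P_1(x,\cdot)$ for some $x$, and $g$ is constant by Theorem \ref{irred}(i). By invariance the constant is $\int f\,dm$, which proves the convergence.

By dominated convergence and density, $P_tf\to\int f\,dm$ in $L^2(m)$ for all $f\in L^2(m)$. This gives strong mixing. Any invariant probability measure $\nu$ satisfies $\int f\,d\nu=\int P_tf\,d\nu\to\int f\,dm$ for bounded $f$, so $\nu=m$.

(ii) Let $\Gamma_k:=\bigcup_{n\ge k}\{X_{t_n}\in E\}$. By (i), $\P_x(\Gamma_k\,|\,\F_s)\ge\lim_nP_{t_n-s}1_E(X_s)=m(E)$. Letting $s\to\infty$, L\'evy's zero--one law gives $1_{\Gamma_k}\ge m(E)>0$ a.s. Hence $\P_x(\Gamma_k)=1$ for all $k$.
\end{proof}

\begin{prop}\label{finite}
Suppose that $L\psi\le-c<0$ a.e.\ outside a ball $B_N$, for a Lyapunov function $\psi$. By \eqref{explicit}, it suffices that $\Theta_0\le-c(1+|x|^2)$ a.e.\ there. Then $X$ is non-explosive and $m$ is finite, so Theorem \ref{ergodic} applies to the normalization of $m$.
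\end{prop}
\begin{proof}
Non-explosion follows from Theorem \ref{nonexp}. Fix $k$, and take $n$ so large that $\psi>k$ on $\partial B_n$. Apply \eqref{convex} on $B_n$ to $u=k-\psi$, with convex functions $\phi$ that vanish on $(-\infty,0]$ and satisfy $\phi'\uparrow1_{(0,\infty)}$. In the limit,
\[
0\le\int_{B_n\cap\{\psi<k\}}L\psi\,dm\le\int_{B_N}(|L\psi|+c)\,dm-c\,m(B_n\cap\{\psi<k\}).
\]
Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\section{The global strong solution and its properties: the main theorem}\label{main}
The following is \cite[Theorem 5.1]{LT}. That theorem lists the properties of the solution by reference, and the brackets give the corresponding numbers in \cite{LT}.

\begin{theo}\label{mainthm}
Assume (H), and let $m$ be any measure as in (F6). Suppose that \eqref{growth} holds a.e.\ outside a ball or, more generally, that the Hunt process of \cite{LT} is non-explosive. Then, for every $x\in\R^d$, equation \eqref{sde} has a pathwise unique strong solution on $[0,\infty)$. It is a strong Markov process with the following properties.
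\begin{itemize}
\item[(a)] Its transition function and resolvent have densities with respect to $m$. They map $L^1(m)+L^\infty(m)$ and $L^q(m)+L^\infty(m)$, respectively, into $C^{0,\beta}_{loc}(\R^d)$, and the estimates of Theorem \ref{feller} hold. {\rm[Theorem 3.8, Proposition 3.10, Lemma 3.14(i), (ii)]}
\item[(b)] The exit times $\tau_n$ are a.s.\ finite and increase to $\zeta$. For $g\in L^q_{loc}(\R^d)$, we have $\int_0^t|g|(X_s)\,ds<\infty$ a.s.\ on $\{t<\zeta\}$. {\rm[Lemmas 3.15 and 4.12]}
\item[(c)] It is irreducible and strictly irreducible, and Theorem \ref{irred}(ii) holds. {\rm[Lemma 4.6, Remark 4.7, Corollary 4.8]}
\item[(d)] It is either transient or recurrent, as described in Theorem \ref{dichotomy} and Remark \ref{notions}. {\rm[Proposition 4.9, Remark 4.10]}
\item[(e)] The moment inequalities of Theorem \ref{nonexp} and the criteria of Theorems \ref{reccrit}, \ref{ergodic} and Proposition \ref{finite} apply to it. {\rm[Theorem 4.4, read as in Remark \ref{misprint} above; Theorems 4.11, 4.13, 4.15; Proposition 4.17]}
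\end{itemize}
Without the non-explosion hypothesis, (a)--(e) hold for the solution up to $\zeta$.
\end{theo}
\begin{proof}
Theorem \ref{wellposed} and Proposition \ref{markov} give a pathwise unique strong solution up to $\zeta$, which is strong Markov. We have $\zeta=\infty$ by Theorem \ref{nonexp}(i) under \eqref{growth}, and by Remark \ref{same} under the more general hypothesis. Part (a) is Theorem \ref{feller}. Part (b) follows from the definition of $\zeta$ and from Lemma \ref{occ} on the balls $B_n$. Parts (c)--(e) were proved in Section \ref{long}.
\end{proof}

\end{document}
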